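\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
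\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{The Jacquet--Langlands Hodge class as the theta lift of a character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ichino and Prasanna: the
Jacquet--Langlands correspondence between quaternionic Shimura varieties comes
from a Hodge class, and Kottwitz's conjecture for unitary similitude groups
makes this class Galois invariant in every $\ell$-adic realization. We obtain
the class by lifting a character of a unitary group in two variables to
$\UU(2,2)$, with coefficients in a local system whose entire cohomology in the
relevant degree consists of Hodge classes.
\end{abstract}

\maketitle
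\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hilbert modular form can appear in the cohomology of several quaternionic
Shimura varieties of the same dimension. Is there a geometric reason for this?
The Tate conjecture predicts an algebraic correspondence between the varieties,
and Ichino and Prasanna \cite{IP} constructed the Hodge class that such a
correspondence should have. The purpose of this article is to reach their
theorem by a shorter route.

\subsection{The main theorem}

Let $F$ be a totally real field, with ad\`ele ring $\A$ and set of real places
$\Sigma_\infty$. Let $\pi$ be a cuspidal automorphic representation of
$\GL_2(\A)$ with trivial central character, whose component at each
$v\in\Sigma_\infty$ is the discrete series of even weight $k_v\ge2$. Write
$L\subset\CC$ for its field of rationality. Suppose that $\pi$ has
Jacquet--Langlands transfers $\pi_1,\pi_2$ to two quaternion algebras $B_1,B_2$
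whose sets of split real places are the same set $\Sigma$. Put $d=|\Sigma|$, and
let $\Gamma=\Gal(\Qbar/F_\Sigma)$ be the stabilizer of $\Sigma$ in
$\Gal(\Qbar/\Q)$.

The Shimura variety $X_i$ of $B_i^\times$ has dimension $d$ and reflex field
$F_\Sigma$. The algebraic representation
\[
 \tau_i=\bigotimes_{v\in\Sigma_\infty}\tau_{i,v},\qquad
 \tau_{i,v}=\Sym^{k_v-2}\otimes{\det}^{1-k_v/2},
\]
of $\Res_{F/\Q}B_i^\times$ and the finite part $\pi_{i,f}$ of $\pi_i$ have models
over $L$ \cite{W1}. Set
\[
 M_i=\Hom_{B_i^\times(\A_f)}\bigl(\pi_{i,f}(L),\,H^d(X_i,\tau_i^\vee)\bigr).
\]
This is an $L$-Hodge structure of weight $d$ and dimension $2^d$. Comparison
with \'etale cohomology gives an action of $\Gamma$ on $M_i\otimes_\Q\Q_\ell$.

\begin{mtheorem}[Ichino--Prasanna]\label{thm:main}
Assume that $\Sigma\ne\Sigma_\infty$.
\begin{enumerate}
\item The $L$-Hodge structures $M_1$ and $M_2$ are isomorphic.
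\item If Kottwitz's conjecture holds for the Shimura varieties of unitary
similitude groups, then there is an isomorphism of $L$-Hodge structures
$M_1\to M_2$ whose $\Q_\ell$-linear extension commutes with $\Gamma$ for every
prime $\ell$.
\end{enumerate}
\end{mtheorem}

This is the general form \cite[Theorem 3.2]{IP} of their result. By Poincar\'e
duality the isomorphism is a Hodge class in $(M_1\otimes M_2)(d)$, the
$\pi_1\boxtimes\pi_2$-part of the middle cohomology of $X_1\times X_2$. Taking
all $k_v=2$ and $L=\Q$ gives \cite[Theorem 1]{IP}. If $d=0$, then both $M_i$ are
lines of type $(0,0)$ with trivial Galois action, so we assume $d\ge1$.

\subsection{Outline of the proof}

\subsubsection{The ambient variety}
We start as in \cite{IP}. A CM extension $E/F$ contained in both algebras turns
$B_i$ into a hermitian plane $V_i$. Up to finite covers and components,
$X_1\times X_2$ then lies in the Shimura variety of $\GU(V)$, where
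$V=V_1\oplus V_2$ has signature $(2,2)$ at the places in $\Sigma$. We look for a
Hodge class of degree $2d$ on the large variety whose restriction pairs $M_1$
and $M_2$ perfectly.

\subsubsection{The local system}
In \cite{IP} the weight of the local system on the large variety is that of
$\pi$, and the Hodge classes are separated from the other classes by determining
a near equivalence class of automorphic representations. We use instead any even
parallel weight $m$ with $m\ge4$ and $m\ge k_v$ for all $v$. Then only one
archimedean representation has cohomology in degree $2d$, and \emph{every}
rational class of that degree is a Hodge class (Proposition \ref{prop:hodge}).
The passage from weight $m$ down to $k_v$ is a multiplication of monomials
(Lemma \ref{lem:poly}).

\subsubsection{The theta lift and its restriction}
Let $W$ be a skew-hermitian plane with $\UU(W)=\UU(V_1)$. We choose characters
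$\beta_1,\beta_2$ so that the theta correspondence between $\UU(V_i)$ and
$\UU(W)$ realizes the Jacquet--Langlands transfer of $\pi\otimes\beta_i$. Our
class is the theta lift of the \emph{character} $\beta_1\beta_2\circ\det$ from
$\UU(W)$ to $\UU(V)$. Restricted to $\UU(V_1)\times\UU(V_2)$, it is the kernel
function of the composite
\[
 \UU(V_2)\rightsquigarrow\UU(W)\rightsquigarrow\UU(V_1)
\]
of the two transfers. Thus the period that must not vanish is a Petersson norm;
see \eqref{eq:seesaw}.

\subsubsection{The Galois action}
We apply Kottwitz's conjecture only at primes that split in $E/F$. Inertia at an
auxiliary prime accounts for the rest of $\Gamma$, and semisimplicity comes from
factoring a determinant.

\begin{rem}
No result of \cite{IP} is used. The following parts of that paper are not needed:
quaternionic unitary groups and the exceptional isomorphism (\S\S4--6),
Kudla--Millson forms (\S8), theta lifts for similitude groups and their
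splittings (\S9 and Appendix A), the triple product period (\S10), the
description of the near equivalence class (\S\S9.4--9.5 or \S\S11.1--11.3), and
$p$-adic Hodge theory (\S11.4). Our main inputs are the Vogan--Zuckerman
classification and four standard facts on theta lifts and toric periods, which
are stated in \S\ref{ss:facts}.
\end{rem}

\begin{rem}
Several ideas do come from \cite{IP}: the ambient variety, the relevant
representation of $\UU(2,2)$, the twist by a function on connected components,
and the use of a determinant to descend coefficients. Its introduction also
observes that this archimedean representation is a theta lift from $\UU(1,1)$,
but sets the observation aside. The realization of the Jacquet--Langlands
transfer by the pair $\UU(2)\times\UU(2)$ is due to Harris \cite{Ha};
Proposition \ref{prop:transfer} is a version of it with prescribed archimedean
data. Theta lifts of characters are an old source of cohomology; see
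\cite[Chapter VIII]{BW}. Singling out a Frobenius eigenvalue by its weight at
split primes is an argument that Sweeting \cite{Sw} used for
$\mathrm{GSp}_6$.
\end{rem}

\begin{rem}
Kottwitz's conjecture enters only through statement (K) of \S\ref{ss:kottwitz},
which amounts to purity and the congruence relation. A congruence relation for
Shimura varieties of abelian type appears in the preprint \cite{DHKZ}, so it may
be possible to remove the hypothesis in (ii). We do not claim this here.
\end{rem}

\section{Shimura varieties and local systems}

\subsection{Cohomology}\label{ss:coh}

For a group $\cG$ over $F$, put $[\cG]=\cG(F)\backslash\cG(\A)$ and let
$\cA(\cG)$ be its space of automorphic forms. A subscript $\CC$ denotes
$\otimes_L\CC$.

Our Shimura data \cite{De} will have the form $(\Res_{F/\Q}\cG,h)$, where $[\cG]$
is compact, $h$ is trivial on $\R^\times$, the centralizer $K$ of $h$ in
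$\cG(F\otimes\R)$ is compact, and the reflex field lies in $F_\Sigma$. Let
$\fg=\mathfrak k\oplus\fp$ be the complexified Cartan decomposition. For an
algebraic representation $\tau$ over $L$, write $H^n(\cG,\tau)$ for the
cohomology of $\Sh_\cG$ with coefficients in the local system of the
\emph{dual} of $\tau$, in the limit over all levels. At each level this has a
Hodge structure of weight $n$, and $\Gamma$ acts after extending scalars to any
non-archimedean completion $L_\lambda$. Pullbacks, maps of local systems, Hecke
operators, cup products and traces respect both structures.

Suppose that $\tau_\CC$ is irreducible, and let $\cA(\cG)_\tau$ be the space of
forms with the same infinitesimal character as $\tau_\CC$. Matsushima's formula
and Kuga's lemma \cite[Chapters II and VII]{BW} describe the harmonic forms:
\begin{equation}\label{eq:harmonic}
 H^n(\cG,\tau)_\CC=\Hom_K\bigl(\wedge^n\fp\otimes\tau_\CC,\ \cA(\cG)_\tau\bigr).
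\end{equation}
The Hodge decomposition is induced by the decomposition of
$\wedge^n\fp\otimes\tau_\CC$ into eigenspaces of $h(\CC^\times)$
\cite[\S5]{Zu}.

\subsection{Quaternionic Shimura varieties}\label{ss:quat}

As $\pi_i$ has trivial central character, we may compute $M_i$ in
$H^d(G_i,\tau_i)$, where $G_i=B_i^\times/F^\times$. Both $\tau_2$ and $\pi_2$ are
self-dual, so Poincar\'e duality gives a perfect pairing
$M_2\otimes M_2\to L(-d)$ compatible with the Hodge structures and with
$\Gamma$. It therefore suffices to construct a perfect pairing
\begin{equation}\label{eq:goal}
 M_1\otimes_LM_2\longrightarrow L(-d)
\end{equation}
compatible with the Hodge structures and, for part (ii), with $\Gamma$.

We need one fact about the Galois action on $M_i$: there is a finite set $S$ of
primes such that, for every $\ell$, both $M_i\otimes\Q_\ell$ are unramified
outside $S\cup\{\ell\}$. This is the good reduction of quaternionic Shimura
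varieties; see \cite{Re} and \cite[\S5]{Ne}. We enlarge $S$ to contain $2$ and
the primes below the conductor of $\pi$.

\section{Unitary Shimura varieties and Hodge classes}

\subsection{Groups}\label{ss:groups}

Fix distinct primes $p_1,p_2\notin S$ that split completely in $F$. By weak
approximation there is a totally negative $u\in F^\times$ which is
\begin{itemize}
\item a uniformizer at each finite place where $B_1$ or $B_2$ ramifies;
\item a uniformizer at one place above each $p_j$, and a unit at the other places
above $p_j$.
\end{itemize}
Put $E=F(\sqrt u)$, and let $E^1$ be the kernel of the norm $\Nm$. The base change
$\pi_E$ is cuspidal, since $E/F$ ramifies at a place where $\pi$ does not. Fix a
CM type $\Phi$, which identifies $E_v$ with $\CC$ for all $v\in\Sigma_\infty$,
and embeddings $E\subset B_i$.

Let $V_i$ be the right $E$-vector space $B_i$, with the hermitian form for which
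$(x,x)$ is the reduced norm of $x$. It has signature $(1,1)$ at $v\in\Sigma$ and
is positive definite at the other real places. Its similitude group is generated
by left multiplication by $B_i^\times$ and by the scalars $E^\times$, and
$\GU(V_i)/E^\times=G_i$. With $V=V_1\oplus V_2$ and $\nu$ the similitude factor,
put
\[
 G=\GU(V)/F^\times,\qquad
 H=\{(g_1,g_2)\in\GU(V_1)\times\GU(V_2)\mid\nu(g_1)=\nu(g_2)\}/F^\times .
\]
Define $h$ for $H$ by letting $z\in\CC^\times=E_v^\times$ act on
$B_{1,v}\oplus B_{2,v}$ by left multiplication if $v\in\Sigma$, and trivially
otherwise. The homomorphisms
\[
 H\subset G,\qquad H\to G_1\times G_2,\qquad
 H\to E^1,\quad(g_1,g_2)\mapsto\det(g_2)/\nu(g_2),
\]
then define morphisms of Shimura data. The datum on $G_i$ is the usual one. The
datum on $E^1$ is trivial, so $\Gamma$ acts trivially on $H^0(E^1,L)$. The
varieties $\Sh_H$ and $\Sh_G$ have dimensions $2d$ and $4d$, and they are compact
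because $\Sigma\neq\Sigma_\infty$. We write $K_H$, $K_G$, $K_i$ for the
centralizers of $h$. The map $K_H\to K_1\times K_2$ is surjective.

\subsection{A basis of $M_{i,\CC}$}\label{ss:basis}

For $v\in\Sigma$, let $x_i,y_i\in V_{i,v}$ be eigenvectors of $h(z)$ with
eigenvalues $z,\bar z$. They span a positive and a negative line. Then
$\fp_{i,v}$ has the basis $X_i^+=x_i\otimes y_i^*$, $X_i^-=y_i\otimes x_i^*$. In
$\fp_{i,v}\otimes\tau_{i,v}$ put
\[
 u_{i,v}^+=X_i^+\otimes x_i^{k_v-2},\qquad u_{i,v}^-=X_i^-\otimes y_i^{k_v-2}.
\]
These vectors have weights $\pm k_v$ for the circle. All other weights in
$\wedge^*\fp_{i,v}\otimes\tau_{i,v}$ are smaller in absolute value, while the
weights of $\pi_{i,v}$ are $\pm k_v,\pm(k_v+2),\dots$. At the other real places
$\pi_{i,v}\simeq\tau_{i,v}$. For $\epsilon\in\{\pm\}^\Sigma$, the irreducible
$K_i$-module
\[
 Y_i^\epsilon=\bigotimes_{v\in\Sigma}\CC u_{i,v}^{\epsilon_v}\otimes
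 \bigotimes_{v\in\Sigma_\infty\smallsetminus\Sigma}\tau_{i,v}
\]
thus occurs once in $\wedge^d\fp_i\otimes\tau_{i,\CC}$ and once in
$\pi_{i,\infty}$, and its dual is $Y_i^{-\epsilon}$. By \eqref{eq:harmonic},
$M_{i,\CC}$ has a basis $\{\gamma_i^\epsilon\}$ such that for $e\in\pi_{i,f}$ the
harmonic form $\gamma_i^\epsilon(e)$ is the projection to $Y_i^\epsilon$ followed
by an embedding in $\pi_{i,\infty}\otimes e$.

\subsection{Cohomological representations}

Fix an even integer $m\ge4$ with $m\ge k_v$ for all $v$. Let
$\rho=\bigotimes_{v\in\Sigma_\infty}\rho_v$ be the representation of
$\Res_{F/\Q}G$ that is trivial on the center and for which every $\rho_v$ has
highest weight
\[
 (n,n,-n,-n),\qquad n=\tfrac m2-1>0 .
\]
The highest weight of $\rho$ is Galois invariant and lies in the root lattice, so
$\rho$ is defined over $\Q$ \cite[Th\'eor\`eme 3.3]{Ti}. We extend its scalars to
$L$.

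\begin{prop}\label{prop:hodge}
The Hodge structure $H^{2d}(G,\rho)$ is of type $(d,d)$. Each of its harmonic
forms has bidegree $(1,1)$ at every $v\in\Sigma$.
\end{prop}

\begin{proof}
By \cite[Theorems 5.5, 5.6 and Proposition 6.19]{VZ}, an irreducible unitary
representation of $\UU(2,2)$ with cohomology in $\rho_v^\vee$ is a module
$A_{\mathfrak q}(\lambda)$. Here $\mathfrak q$ is given by an ordered list of
signatures $(r_1,s_1),\dots,(r_t,s_t)$ with sum $(2,2)$, and
$\lambda=(n,n,-n,-n)$ must be constant on consecutive blocks of sizes $r_j+s_j$.
The cohomology begins in degree $4-\sum r_js_j$, where it is one-dimensional of
bidegree $(\sum_{i<j}r_is_j,\sum_{i<j}s_ir_j)$.

As $n>0$, the blocks have size at most $2$. So the first degree is at least $2$,
with equality only for the list $(1,1),(1,1)$, which gives bidegree $(1,1)$. At a
compact place only $\rho_v$ contributes, in degree $0$. By the K\"unneth formula
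a single irreducible unitary $(\fg,K_G)$-module $A$ contributes to
\eqref{eq:harmonic} in degree $2d$, and
$\Hom_{K_G}(\wedge^{2d}\fp\otimes\rho_\CC,A)$ is a line. Hence $H^{2d}(G,\rho)$
has a single Hodge type, which is $(d,d)$ by Hodge symmetry.
\end{proof}

\subsection{A space of pairings}

Given
\[
 \xi\in H^{2d}(G,\rho)(d),\quad j\in\Hom_H(\tau_1\boxtimes\tau_2,\rho),\quad
 c\in H^0(E^1,L),\quad e_i\in\pi_{i,f}(L),
\]
let $j^*\xi\in H^{2d}(H,\tau_1\boxtimes\tau_2)(d)$ be the restriction of $\xi$
along $j$. Using the self-duality of $\tau_i$, define a pairing
$P:M_1\otimes M_2\to L(-d)$ by
\begin{equation}\label{eq:pairing}
 P(\gamma_1,\gamma_2)=\int_{\Sh_H}j^*\xi\cup c\cup\gamma_1(e_1)\cup\gamma_2(e_2).
\end{equation}
The integral is the trace map, normalized by rational factors so as not to depend
on the level. Let $\cP$ be the $L$-span of all these pairings. By multilinearity,
complex data $\xi,j,c,e_i$ give elements of $\cP_\CC$. For $P\in\cP_\CC$ put
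$P_\epsilon=P(\gamma_1^{-\epsilon},\gamma_2^\epsilon)$.

\begin{lem}\label{lem:pairings}
\begin{enumerate}
\item Every element of $\cP$ is a morphism of Hodge structures.
\item Each $\cP\otimes_LL_\lambda$ is stable under $\Gamma$, and for fixed
$j,c,e_i$ the map $\xi\mapsto P$ is $\Gamma$-equivariant.
\item If $P\in\cP_\CC$, then $P(\gamma_1^{\epsilon'},\gamma_2^\epsilon)=0$ for
$\epsilon'\ne-\epsilon$. In particular $P$ is determined by the $P_\epsilon$, and
$\det P=\pm\prod_\epsilon P_\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\xi\mapsto P$ is composed of the operations listed in \S\ref{ss:coh},
and $c$ is of type $(0,0)$ and fixed by $\Gamma$. This proves (ii), and also (i)
by Proposition \ref{prop:hodge}. A top-degree form on $\Sh_H$ has bidegree
$(2,2)$ at each $v\in\Sigma$, of which $j^*\xi$ supplies $(1,1)$. This proves
(iii).
\end{proof}

For Theorem \ref{thm:main}(i), it now remains only to show that none of the
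linear forms $P\mapsto P_\epsilon$ is zero.

\section{Theta lifts in two variables}

\subsection{Setup}\label{ss:facts}

Fix a non-trivial character $\psi$ of $\A/F$ and an element $\delta\in E^\times$
of trace zero. Let $W$ be $V_1$ with its form multiplied by $\delta$. It is
skew-hermitian, and $\UU(W)=\UU(V_1)$. As all dimensions are even, we may take
the Weil representations $\omega_i$ of $\UU(V_i)\times\UU(W)$ and $\omega$ of
$\UU(V)\times\UU(W)$ with trivial splitting characters \cite{Ku,HKS}. We follow
the conventions of \cite{GI}, so the centers of the two groups act in the same
way. At real places we use Fock models. On
$\UU(V_1)\times\UU(V_2)\times\UU(W)$ we have $\omega=\omega_1\otimes\omega_2$,
and the theta kernels satisfy
$\Theta_{\varphi_1\otimes\varphi_2}=\Theta_{\varphi_1}\Theta_{\varphi_2}$. The
lift of a form $f$ on either member $U$ of a pair is
\[
 \theta_\varphi(f)=\int_{[U]}\Theta_\varphi(g,\cdot)\overline{f(g)}\,dg .
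\]
All these unitary groups are anisotropic, so there are no questions of
convergence or cuspidality.

For a character $\beta$ of $[E^1]$, put $\beta_E(z)=\beta(z/\bar z)$. For
$U=\UU(V_i)$, and in particular for $U=\UU(W)=\UU(V_1)$, put
\[
 \pi_U[\beta]=\{\,g\mapsto f(g)\beta(\det g)\mid f\in\pi_i\,\}\subset\cA(U),
\]
where $f$ is pulled back by $U\to G_i$. Every irreducible summand of this space
has the local parameters of $\pi_E\otimes\beta_E$ \cite[Chapter 11]{Ro}.

We use the following known results. Here $w$ is a finite place of $F$ with
residue field of order $q_w$, and $\inv_w(D)$ is $1$ or $-1$ according as a
quaternion algebra $D$ is split or ramified at $w$. Root numbers over $E$ are
taken with respect to $\psi(\tr_{E/F}(\delta\,\cdot))$.

\begin{itemize}
\item[(T1)] An irreducible representation of $\UU(V_i)_w$ or $\UU(W)_w$ with
parameter $\phi$ has a non-zero local lift to the other group if and only if $w$
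splits in $E$ or $\varepsilon(\frac12,\phi)=\inv_w(B_1)\inv_w(B_i)$. The lift
again has parameter $\phi$. See \cite{HKS}, \cite[Theorem 4.1]{GI}, and
\cite[Th\'eor\`eme 1]{Mi} for split $w$.

\item[(T2)] An irreducible automorphic representation of $\UU(V_i)$ or $\UU(W)$
has a non-zero global lift to the other group if all its local lifts are non-zero
and its standard $L$-function does not vanish at $\frac12$. This is the
equal-rank case of the Rallis inner product formula \cite[\S10]{Ya}.

\item[(T3)] Let $D\supset E$ be a quaternion algebra to which $\pi$ transfers. If
a form in the transfer has a non-zero integral against $\beta_E^{-1}$ over
$\A^\times E^\times\backslash\A_E^\times$, then
$L(\frac12,\pi_E\otimes\beta_E)\ne0$ \cite{W2}, and
$\varepsilon(\frac12,\pi_{E,w}\otimes\beta_{E,w})=\inv_w(D)$ for all $w$
\cite{Tu,Sa}.

\item[(T4)] In the local lift from $\UU(W)$ to $\UU(V)$, an infinitesimal
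character acquires the two additional entries $\pm\frac12$ \cite{Pr}, and a
Satake parameter at a split place acquires the two additional entries
$q_w^{\pm1/2}$ \cite[Th\'eor\`eme 1]{Mi}.
\end{itemize}

The sign in (T3) is often written for the representation induced to $F$, with an
extra factor $\omega_{E/F,w}(-1)$. That factor is the square of the Langlands
constant and disappears over $E$. Scaling the additive character by $\delta$ has
no effect, because $\beta_{E,w}(\delta)^2=1$.

\subsection{The real places}\label{ss:real}

We recall the Fock model of $\omega_{i,v}$ (see \cite[\S5]{KK}). Changing the sign
of $\delta$ at $v$ replaces it by its dual, and we choose the signs of $\delta$
so that the following descriptions hold.

If $v\in\Sigma_\infty\smallsetminus\Sigma$, then
$\omega_{i,v}=\Sym(V_{i,v}\otimes W_v)\otimes(\det\boxtimes\det)$. By the Cauchy
formula, it contains every irreducible representation of either group whose
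highest weight has both entries positive.

If $v\in\Sigma$, then $\omega_{i,v}=\CC[x,y,s,t]$. The diagonal tori of the two
groups $\UU(1,1)$ fix $1$ and act on the variables with the weights
\[
\begin{array}{c|cccc}
 &x&y&s&t\\ \hline
 \UU(V_i)&(1,0)&(0,1)&(-1,0)&(0,-1)\\
 \UU(W)&(1,0)&(0,1)&(0,-1)&(-1,0)
\end{array}
\]
For $\mathfrak{su}(W_v)_\CC\simeq\mathfrak{sl}_2$, the space is the tensor product
$\CC[x,s]\otimes\CC[y,t]$. Up to non-zero constants, the raising and lowering
operators are $xs$, $\partial_x\partial_s$ on the first factor and
$\partial_y\partial_t$, $yt$ on the second. The description for $V_i$ is the
same, with $s$ and $t$ interchanged.

\begin{lem}\label{lem:fock}
Let $v\in\Sigma$ and $a,b\ge0$.
\begin{enumerate}
\item The subspace of $\omega_{i,v}$ of weight $(a,b)$ for one of the two groups
is generated by $x^ay^b$ under the Lie algebra of the other.
\item If $|a-b|\ge2$, the discrete series of either group with minimal $K$-type
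$(a,b)$ is a quotient of $\omega_{i,v}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $D_r^+$ for the $\mathfrak{sl}_2$-module of lowest weight $r\ge1$ and
$D_r^-$ for its dual. By symmetry, consider the weight space for $\UU(V_i)$. It
is a direct summand for $\UU(W)$, with central character $z^{a+b}$, and equals
\[
 x^a\CC[xs]\otimes y^b\CC[yt]\simeq D^+_{a+1}\otimes D^-_{b+1}.
\]
Modulo terms of lower degree, the raising and lowering operators multiply by $xs$
and $yt$. So (i) follows by induction on the degree. For (ii), suppose $a>b$; the
other case is dual. The product of the lowest weight vectors gives an embedding
$D^+_{a+1}\to D^+_{a-b}\otimes D^+_{b+1}$. Contracting with $D^-_{b+1}$ gives a
non-zero map $D^+_{a+1}\otimes D^-_{b+1}\to D^+_{a-b}$. (Part (ii) is also a
special case of \cite{Li}.)
\end{proof}

\subsection{The Jacquet--Langlands transfer}

Put $a_v=(m+k_v)/2$ and $b_v=(m-k_v)/2$. For $v\in\Sigma$ put
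\[
 \varphi_v^+=x^{a_v}y^{b_v},\qquad\varphi_v^-=x^{b_v}y^{a_v}.
\]
A form on $\UU(V_i)$ or $\UU(W)$ is \emph{of type $\epsilon$} if it has the same
weight as $\varphi_v^{\epsilon_v}$ at every $v\in\Sigma$.

We shall twice use the following observation. If $D$ is a quaternion algebra,
then a non-zero automorphic form on $D^\times(\A)$ has a right translate under
$D^\times(\A_f)$ that is non-zero at $1$. Indeed, $D^\times\cdot D^\times(\A_f)$
is dense in $D^\times(\A)$.

\begin{prop}\label{prop:transfer}
For $i=1,2$ there is a character $\beta_i$ of $[E^1]$, with
$\beta_{i,v}(z)=z^{m/2}$ for all $v\in\Sigma_\infty$, that has the following
property. Let $U,U'$ be the groups $\UU(V_i),\UU(W)$ in either order, and let
$f\in\pi_U[\beta_i]$ be non-zero of type $\epsilon$. Then for some pure tensor
$\varphi\in\omega_i$ with components $\varphi_v^{\epsilon_v}$ at $v\in\Sigma$,
the lift $\theta_\varphi(f)$ is a non-zero element of $\pi_{U'}[\beta_i]$ of type
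$\epsilon$.
\end{prop}

\begin{proof}
\emph{Choosing $\beta=\beta_i$.} Let $D$ be the quaternion algebra in the Brauer
class of $B_1\otimes B_i$. It is split at all real places, it contains $E$, and
$\pi$ transfers to it. Since $m\ge k_v$ is even, the transfer contains a non-zero
form on which $E_v^\times$ acts by $(z/\bar z)^{m/2}$ for all
$v\in\Sigma_\infty$. We may assume that this form is non-zero at $1$. Its
restriction to the compact group
$\A^\times E^\times\backslash\A_E^\times\simeq[E^1]$ then has a non-zero Fourier
coefficient. Let $\beta$ be the corresponding character; it has the required
archimedean components.

\emph{Non-vanishing.} Let $\sigma\subset\pi_U[\beta]$ be irreducible. By (T3) and
(T1), its central $L$-value and its local lifts at finite places are non-zero. At
$v\in\Sigma$ it is a discrete series with minimal $K$-type $(a_v,b_v)$ or
$(b_v,a_v)$. At the other real places it has highest weight $(a_v-1,b_v+1)$. So
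its archimedean lifts are non-zero by \S\ref{ss:real}, and its global lift is
non-zero by (T2). The forms all of whose lifts vanish make up a subrepresentation
of the semisimple module $\pi_U[\beta]$, and we have shown that it is zero. Hence
$\theta_\varphi(f)\ne0$ for some pure tensor $\varphi$.

\emph{Choosing $\varphi$.} At $v\in\Sigma$, only the component of $\varphi_v$ with
the same $U$-weight as $f$ contributes. The map
$\varphi\mapsto\theta_\varphi(f)$ is $U'$-equivariant, so Lemma
\ref{lem:fock}(i) allows us to take $\varphi_v=\varphi_v^{\epsilon_v}$. The lift
then has type $\epsilon$.

\emph{Identifying the lift.} Write $U'=\UU(V_l)$. Let $\sigma'$ be an irreducible
summand of the space of lifts of $\pi_U[\beta]$, twisted by
$\beta^{-1}\circ\det$. It has trivial central character, and by (T1) it has the
parameters of $\pi_E$ at finite places. Its forms are thus functions on the image
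of $U'(\A)$ in $G_l(\A)$, which is the open subgroup where the reduced norm lies
in $\Nm\A_E^\times$. By the Hasse norm theorem this subgroup meets $G_l(F)$ in the
image of $U'(F)$. We may therefore extend the forms in $\sigma'$ to $[G_l]$, first
by left invariance and then by zero. Any automorphic representation $\pi'$ of
$G_l$ that occurs in these extensions has the same base change as $\pi$ at almost
all places. By \cite{La} and strong multiplicity one, $\pi'$ is $\pi_l$ or
$\pi_l\otimes\omega_{E/F}$. These two spaces have the same pullback to $U'(\A)$,
so $\sigma'\subset\pi_{U'}[1]$.
\end{proof}

\section{The cohomology class and its restriction}

\subsection{The lift of a character}

Put $\chi=\beta_1\beta_2$ and $\eta=\beta_2/\beta_1$. The character $\eta$ is
trivial at infinity, so $\eta^{-1}\in H^0(E^1,L)_\CC$. For $\varphi\in\omega$,
define a form on $\UU(V)$ by
\[
 \Xi_\varphi(g)=\beta_1(\det g)^{-1}\,\theta_\varphi(\chi\circ\det)(g).
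\]
The map $\varphi\mapsto\Xi_\varphi$ is $\UU(V)$-equivariant on
$\omega'=\omega\otimes(\beta_1^{-1}\circ\det)$.

The central character of $\Xi_\varphi$ is $\beta_1^{-4}\chi^2=\eta^2$. So the rule
\[
 \Xi_\varphi(zg)=\eta(z/\bar z)\,\Xi_\varphi(g),\qquad
 z\in\A_E^\times,\ g\in\UU(V)(\A),
\]
defines a function on the open subgroup $G(\A)^+$ of $G(\A)$ where
$\nu\in\Nm\A_E^\times$. It is left invariant under $G(F)\cap G(\A)^+$, by the
Hasse norm theorem. We extend it to $G(F)G(\A)^+$ by left invariance and to
$G(\A)$ by zero.

\begin{lem}\label{lem:parameters}
\begin{enumerate}
\item $\Xi_\varphi\in\cA(G)_\rho$.
\item Let $\Pi$ be an automorphic representation of $G$ to which $\Xi_\varphi$ has
a non-zero projection. For almost all $w$ split in $E$, the Satake parameter of
$\Pi_w$, as a representation of $\GU(V)_w=\GL_4(F_w)\times F_w^\times$ with $\nu$
as second coordinate, is
\[
 t_w=\Bigl(\diag\bigl(z_2q_w^{1/2},\,z_2q_w^{-1/2},\,
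 z_1^{-1}q_w^{1/2},\,z_1^{-1}q_w^{-1/2}\bigr),\ z_1/z_2\Bigr).
\]
Here $z_i$ is the value of $\beta_{i,w}$ at a uniformizer, so $|z_i|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The character $\det^m$ has infinitesimal character $(m+\frac12,m-\frac12)$.
Adjoining $\pm\frac12$ by (T4) and subtracting $\frac m2$ gives
$(n+\frac32,n+\frac12,-n-\frac12,-n-\frac32)$, the infinitesimal character of
$\rho_v$. In the same way (T4) gives the first coordinate of $t_w$. A scalar
$(z,z')\in E_w^\times$ has coordinates $(z,zz')$ and acts by $\eta_w(z/z')$, so
the second factor acts by $\eta_w^{-1}$.
\end{proof}

\subsection{The archimedean vector}

\begin{lem}\label{lem:poly}
For $v\in\Sigma$ there are a $K_{G,v}$-map and an $H_v$-map
\[
 \phi_v:\wedge^2\fp_v\otimes\rho_v\to\omega'_v,\qquad
 j_v:\tau_{1,v}\boxtimes\tau_{2,v}\to\rho_v
\]
such that $\phi_v\circ(1\otimes j_v)$ sends $u_{1,v}^\pm\wedge u_{2,v}^\mp$ to a
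non-zero multiple of $\varphi_v^\pm\otimes\varphi_v^\mp$.
\end{lem}

\begin{proof}
We omit $v$. Let $V^+=\langle x_1,x_2\rangle$ and $V^-=\langle y_1,y_2\rangle$, so
that $K_G$ is the image of $\UU(V^+)\times\UU(V^-)$. Identify $x_i,y_i$ with the
variables $x,y$ of $\omega_i$. Then $S_r=\Sym^rV^+\otimes\Sym^rV^-$ is a
$\UU(V^+)\times\UU(V^-)$-submodule of the Fock model $\omega$.

Let $R=\bigoplus R_r$ be the quotient of $\Sym(\wedge^2V)$ by the Pl\"ucker
quadric. The piece $R_r$ is irreducible of highest weight $(r,r,0,0)$, so
$\rho=R_{m-2}\otimes\det^{1-m/2}$. The projection $\wedge^2V\to V^+\otimes V^-$
sends the quadric to a multiple of $x_1y_1\cdot x_2y_2-x_1y_2\cdot x_2y_1=0$. It
therefore induces an equivariant ring homomorphism $R\to\bigoplus S_r$.

Since $V^\pm$ are planes, the two summands
$\fp^\pm=\Hom(V^\mp,V^\pm)$ of $\fp$ are isomorphic to
$S_1\otimes(\det V^\mp)^{-1}$. Up to scalars, $X_1^+$ and $X_2^-$ correspond to
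$x_1y_2$, while $X_1^-$ and $X_2^+$ correspond to $x_2y_1$. Define $\phi$ by
projecting and then multiplying polynomials:
\[
 \wedge^2\fp\otimes\rho\longrightarrow\fp^+\otimes\fp^-\otimes\rho
 \longrightarrow S_1\otimes S_1\otimes S_{m-2}\otimes{\det}^{-m/2}
 \longrightarrow S_m\otimes{\det}^{-m/2}\subset\omega'.
\]
Define $j$, for $v_i\in V_i$, by
\[
 j(v_1^{k-2}\otimes v_2^{k-2})
 =(v_1\wedge v_2)^{k-2}(x_1\wedge y_1)^b(x_2\wedge y_2)^b\in R_{m-2}.
\]
It is $H$-equivariant because $b+1-\frac m2=1-\frac k2$. Up to a non-zero scalar,
the image of $u_1^+\wedge u_2^-$ is
\[
 (x_1y_2)^2(x_1y_2)^{k-2}(x_1y_1x_2y_2)^b=x_1^ay_1^b\cdot x_2^by_2^a
 =\varphi^+\otimes\varphi^-.
\]
For $u_1^-\wedge u_2^+$, replace $x_1y_2$ by $x_2y_1$ in the first two factors.
\end{proof}

\subsection{Non-vanishing}

Call $\xi\in H^{2d}(G,\rho)(d)_\CC$ a \emph{theta class} if, as a homomorphism in
\eqref{eq:harmonic}, it takes its values among the forms $\Xi_\varphi$.

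\begin{prop}\label{prop:nonzero}
For every $\epsilon\in\{\pm\}^\Sigma$ there are a theta class $\xi$ and complex
data $j,c,e_1,e_2$ for which the pairing \eqref{eq:pairing} has $P_\epsilon\ne0$.
\end{prop}

\begin{proof}
\emph{The seesaw.} By the observation before Proposition \ref{prop:transfer},
there is a non-zero $f_2\in\pi_{\UU(V_2)}[\beta_2]$ of type $-\epsilon$. That
proposition gives a non-zero lift
$f=\theta_{\varphi_2}(f_2)\in\pi_{\UU(W)}[\beta_2]$ of type $-\epsilon$. The space
$\pi_1$ is stable under complex conjugation, and $a_v+b_v=m$. Hence
$f'=\bar f\cdot(\chi\circ\det)$ lies in $\pi_{\UU(W)}[\beta_1]$ and has type
$\epsilon$. A second application gives a non-zero lift
$f_1=\theta_{\varphi_1}(f')\in\pi_{\UU(V_1)}[\beta_1]$. The vector
$\varphi=\varphi_1\otimes\varphi_2$ has components
$\varphi_v^{\epsilon_v}\otimes\varphi_v^{-\epsilon_v}$ at $v\in\Sigma$, and
\begin{equation}\label{eq:seesaw}
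 \int_{[\UU(V_1)\times\UU(V_2)]}\theta_\varphi(\chi\circ\det)\,\overline{f_1f_2}
 =\int_{[\UU(V_1)]}\int_{[\UU(W)]}\Theta_{\varphi_1}\,\overline{f'}\,\overline{f_1}
 =\int_{[\UU(V_1)]}|f_1|^2\ne0 .
\end{equation}

\emph{Passing to $H$.} Take $c=\eta^{-1}$, viewed as a function on $[H]$, and
write $f_i=\overline{f_i^\circ}\cdot(\beta_i\circ\det)$ with $f_i^\circ\in\pi_i$.
The first integrand in \eqref{eq:seesaw} is the pullback of the function
$\Xi_\varphi\,c\,f_1^\circ f_2^\circ$ on $[H]$. This function is invariant under
the scalars $\A_E^\times$. It is supported on the image of
$H(F)\A_E^\times(\UU(V_1)\times\UU(V_2))(\A)$. Indeed, the similitude factor of an
element of $\GU(V)(F)$ is positive at the real places outside $\Sigma$, hence is a
reduced norm from both $B_1$ and $B_2$. It follows that
\begin{equation}\label{eq:period}
 \int_{[H]}\Xi_\varphi\,c\,f_1^\circ f_2^\circ\ne0 ,
\end{equation}
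this integral being a positive multiple of \eqref{eq:seesaw}. Note that it is
trilinear and $K_H$-invariant in
$(\varphi,f_1^\circ,f_2^\circ)\in\omega'\times\pi_1\times\pi_2$.

\emph{The class.} For $v\in\Sigma$, take $\phi_v,j_v$ from Lemma \ref{lem:poly}.
At any other real place $v$, the module $\omega'_v$ is a direct sum of irreducible
representations of the compact group $\UU(V)_v$. By Lemma
\ref{lem:parameters}(i), only the summands isomorphic to $\rho_v$ contribute to
$\Xi_\varphi$. Within these, only the $H_v$-summands isomorphic to the self-dual
module $\tau_{1,v}\boxtimes\tau_{2,v}$ contribute to \eqref{eq:period}. So,
keeping \eqref{eq:period}, we may assume that $\varphi_v$ lies in the image of a
composite of equivariant embeddings
\[
 \tau_{1,v}\boxtimes\tau_{2,v}\xrightarrow{\ j_v\ }\rho_v
 \xrightarrow{\ \phi_v\ }\omega'_v .
\]
Put $j=\bigotimes j_v$. Let $\phi$ be the projection of
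$\wedge^{2d}\fp\otimes\rho_\CC$ to
$(\bigotimes_{v\in\Sigma}\wedge^2\fp_v)\otimes\rho_\CC$, followed by
$\bigotimes\phi_v$. With $\varphi_f$ the finite part of $\varphi$, set
\[
 \xi(y)=\Xi_{\phi(y)\otimes\varphi_f},\qquad y\in\wedge^{2d}\fp\otimes\rho_\CC.
\]
This is a theta class, by \eqref{eq:harmonic} and Lemma \ref{lem:parameters}(i).
By Lemma \ref{lem:poly}, the restriction of $\Xi_\varphi$ to $[H]$ is
$(j^*\xi)(y)$ for some $y$ in $Y=Y_1^\epsilon\otimes Y_2^{-\epsilon}$.

\emph{The cup product.} The $K_H$-module $Y$ is irreducible, with dual
$Y^\vee=Y_1^{-\epsilon}\otimes Y_2^\epsilon$. By invariance and linearity, we may
assume in \eqref{eq:period} that $f_1^\circ$ and $f_2^\circ$ lie in the images of
$\gamma_1^{-\epsilon}(e_1)$ and $\gamma_2^\epsilon(e_2)$ for some
$e_i\in\pi_{i,f}$. Thus the $K_H$-invariant bilinear form
\[
 (y,y')\longmapsto\int_{[H]}(j^*\xi)(y)\cdot c\cdot
 \bigl(\gamma_1^{-\epsilon}(e_1)\otimes\gamma_2^\epsilon(e_2)\bigr)(y')
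\]
on $Y\times Y^\vee$ is non-zero. By Schur's lemma it is a non-zero multiple of the
canonical pairing, so its sum over a pair of dual bases is non-zero. Up to a
non-zero constant, that sum is the integral of the wedge product of differential
forms in \eqref{eq:pairing}, that is, $P_\epsilon$.
\end{proof}

\section{The Galois action and the proof of the main theorem}

In \S\S\ref{ss:kottwitz}--\ref{ss:invariance} we fix a place $\lambda\mid\ell$ of
$L$ and an $L$-embedding $\iota:L_\lambda\to\CC$. Through $\iota$, the group
$\Gamma$ acts $\CC$-linearly on $H^{2d}(G,\rho)_\CC$, on $M_{i,\CC}$ and on
$\cP_\CC$.

\subsection{Frobenius at split primes}\label{ss:kottwitz}

The cohomology of $\Sh_G$ is the part of that of $\Sh_{\GU(V)}$ fixed by
$\A_f^\times$. Let $r$ be the representation of the $L$-group attached to the
Shimura datum. Kottwitz's conjecture \cite[\S10]{Ko} places the semisimplified
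Galois representation on each isotypic part inside a multiple of $r$ composed with
the parameter, twisted by half the dimension, the degree being matched with the
weight. We use only the following consequence.

\begin{itemize}
\item[(K)] Let $\Pi$ be an automorphic representation of $G$. For almost all
primes $p$, and every geometric Frobenius element $\Fr\in\Gal(\Qbar/\Q)$ at $p$
that lies in $\Gamma$, each eigenvalue of $\Fr$ on the $\Pi_f$-isotypic part of
$H^{2d}(G,\rho)_\CC$ has absolute value $p^d$ and is an eigenvalue of
$p^{2d}\,r(t_p)$. Here $t_p$ is the Satake parameter of $\Pi$ at $p$.
\end{itemize}

Suppose that all places $w\mid p$ of $F$ split in $E$. They correspond to the
cycles of $\Fr$ on $\Sigma_\infty=\Hom(F,\Qbar)$, a cycle of length $f$ giving
$q_w=p^f$, and $\Sigma$ is a union of cycles. The Hodge cocharacter at
$v\in\Sigma$ is $z\mapsto(\diag(z,z,1,1),z)$. Accordingly, put
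$r_0(g,\nu)=\nu\cdot\wedge^2g$. Then $r(t_p)$ is the tensor product, over the
cycles $w$ in $\Sigma$, of the operators
\[
 T_w:v_1\otimes\dots\otimes v_f\longmapsto
 r_0(t_w)v_f\otimes v_1\otimes\dots\otimes v_{f-1}
 \qquad\text{on }(\wedge^2\CC^4)^{\otimes f}.
\]
Some conventions replace $r_0$ by its dual. This makes no difference below, as the
list \eqref{eq:eigenvalues} is stable under inversion.

Let $\Gamma'$ be the stabilizer of the CM type $\Phi$ in $\Gamma$. It is an open
subgroup.

\begin{lem}\label{lem:frob}
Assume \textup{(K)}, and let $\xi$ be a theta class. For almost all $p$ and every
geometric Frobenius element $\Fr\in\Gamma'$ at $p$, some power of $\Fr-1$ kills
$\xi$.
\end{lem}

\begin{proof}
As $\Fr$ preserves $\Phi$, none of its cycles on $\Hom(E,\Qbar)$ contains two
conjugate embeddings. So all $w\mid p$ split in $E$. The class $\xi$ involves only
finitely many representations $\Pi$, and Lemma \ref{lem:parameters}(ii) applies to
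each. The eigenvalues of $r_0(t_w)$ are therefore
\begin{equation}\label{eq:eigenvalues}
 q_w^{-1},\quad1,\quad1,\quad z_1z_2,\quad(z_1z_2)^{-1},\quad q_w .
\end{equation}
If $v_0$ is an eigenvector for $q_w^{-1}$, then $T_w$ multiplies $v_0^{\otimes f}$
by $q_w^{-1}$. Since $T_w^f=r_0(t_w)^{\otimes f}$, every other eigenvalue of $T_w$
has larger absolute value. The product of the $q_w$ over the cycles in $\Sigma$ is
$p^d$. Hence the only eigenvalue of $p^{2d}r(t_p)$ of absolute value $p^d$ is
$p^d$ itself, and the Tate twist $(d)$ turns it into $1$.
\end{proof}

\subsection{Galois invariance}\label{ss:invariance}

\begin{lem}\label{lem:semisimple}
Every $g\in\Gamma$ acts semisimply on $\cP_\CC$.
\end{lem}

\begin{proof}
Since $g$ acts on pairings through its linear actions on $M_{1,\CC}$, $M_{2,\CC}$
and $\CC(-d)$, it multiplies the polynomial $\det P=\pm\prod_\epsilon P_\epsilon$
by a constant. The linear forms $P_\epsilon$ are non-zero by Proposition
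\ref{prop:nonzero}, and they span the dual of $\cP_\CC$ by Lemma
\ref{lem:pairings}(iii). By unique factorization, $g$ permutes the lines they
span. So a power of $g$ is diagonalizable, and hence so is $g$.
\end{proof}

\begin{prop}\label{prop:invariant}
Assume \textup{(K)}. If $P\in\cP_\CC$ is the pairing \eqref{eq:pairing} attached
to a theta class, then $\Gamma$ fixes $P$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:pairings}(ii), \ref{lem:frob} and \ref{lem:semisimple}, $P$ is
fixed by the Frobenius elements in $\Gamma'$ at almost all primes. These are dense
in $\Gamma'$, by Chebotarev's theorem. The stabilizer of $P$ is closed, as one
sees by expanding $P$ in a basis of $\CC$ over $\iota(L_\lambda)$. So $\Gamma'$
fixes $P$.

Choose $p\in\{p_1,p_2\}$ different from $\ell$, and let $I\subset\Gal(\Qbar/\Q)$
be generated by all the inertia groups at $p$. As $p$ splits in $F$, the group $I$
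fixes every embedding of $F$ and lies in $\Gamma$. As $p\notin S\cup\{\ell\}$, it
fixes $P$. By the choice of $u$ in \S\ref{ss:groups}, each inertia group at $p$
interchanges the two extensions to $E$ of exactly one embedding of $F$. Every
embedding of $F$ arises in this way, by conjugation. Hence $I$ acts transitively
on the CM types of $E$, and $\Gamma=I\,\Gamma'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $P^0$ be a general linear combination of the $2^d$ pairings given by
Proposition \ref{prop:nonzero}. Then all $P^0_\epsilon$ are non-zero, so
$\det P^0\ne0$.

(i) The polynomial $\det$ is non-zero on $\cP_\CC$, hence on its Zariski dense
subset $\cP$. So $\cP$ contains a perfect pairing \eqref{eq:goal}, which is a
morphism of Hodge structures by Lemma \ref{lem:pairings}(i).

(ii) Let $\cP'\subset\cP_\CC$ be the subspace of pairings that are fixed by
$\Gamma$ for every choice of $(\lambda,\iota)$. It contains $P^0$, by Proposition
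\ref{prop:invariant}. An element $\sigma\in\Aut(\CC/L)$ carries the vectors fixed
for $(\lambda,\iota)$ to those fixed for $(\lambda,\sigma\iota)$. Thus $\cP'$ is
stable under $\Aut(\CC/L)$, and so it is spanned by $\cP'\cap\cP$. As in (i),
$\cP'\cap\cP$ contains a perfect pairing. This pairing is a morphism of Hodge
structures and is $\Gamma$-equivariant over every $L_\lambda$. Since
$L\otimes\Q_\ell=\prod_{\lambda\mid\ell}L_\lambda$, the reduction in
\S\ref{ss:quat} completes the proof. \qed

\end{document}
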